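\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ma}{\mathbf{M}_{\alpha}}
\newcommand{\dv}{\mathrm{div}}

\title{Sharp Lorentz estimates for $p$-Laplace equations\\ with mixed data on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quasilinear equations with measurable coefficients modelled on
\begin{align*}
\dv(|\nabla u|^{p-2}\nabla u)=f+\dv(|\mathbf F|^{p-2}\mathbf F)\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
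\end{align*}
where $1<p<n$. Nguyen and Tran bounded the fractional maximal function $\Ma(|\nabla u|^p)$ by that of the data in the Lorentz space $L^{q,s}(\Omega)$, when $\Omega$ is Reifenberg flat or has a uniformly $p$-thick complement. We determine exactly when the assumption on the boundary can be removed. The estimate holds on all bounded open sets, with a uniform constant, if and only if
\begin{align*}
\frac1q>1-\frac{\alpha}{p}\qquad\text{or}\qquad \alpha=1,\quad q=s=\frac{p}{p-1}.
\end{align*}
In particular, for $\alpha\ge p$ it holds for every finite $q$ without flatness, thickness or a BMO condition on the coefficients. The proof rests on a good-$\lambda$ inequality for the level sets of $u-g$ at a fixed scale. We also enlarge the known range of exponents for domains with thick complement.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about global gradient estimates for the Dirichlet problem with mixed data
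\begin{align}\label{eq:main}
\begin{cases}
\dv(\mathbb A(x,\nabla u))=f+\dv(\mathbb B(x,\mathbf F)) & \text{in }\Omega,\\
u=g & \text{on }\partial\Omega,
\end{cases}
\end{align}
when nothing is known about $\partial\Omega$. Throughout, $\Omega\subset\R^n$ is a bounded open set of diameter $D$, $1<p\le n$, $p'=p/(p-1)$, $\mathbf F\in L^p(\Omega;\R^n)$, $f\in L^{p'}(\Omega)$ and $g\in W^{1,p}(\Omega)$. The Carath\'eodory maps $\mathbb A,\mathbb B:\Omega\times\R^n\to\R^n$ satisfy
\begin{align}\label{cond:A1}
|\mathbb A(x,z)|+|\mathbb B(x,z)|\le\Lambda_1|z|^{p-1},\qquad \langle\mathbb A(x,z),z\rangle\ge\Lambda_2|z|^p
\end{align}
with $\Lambda_1,\Lambda_2>0$. Only for Theorem~\ref{theo:thick} do we need the monotonicity condition
\begin{align}\label{cond:A2}
\langle\mathbb A(x,z_1)-\mathbb A(x,z_2),z_1-z_2\rangle\ge\Lambda_2\Phi(z_1,z_2),
\end{align}
where $\Phi(z_1,z_2)=(|z_1|^2+|z_2|^2)^{\frac{p-2}{2}}|z_1-z_2|^2$. The estimate under study is
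\begin{align}\label{eq:goal}
\|\Ma(|\nabla u|^p)\|_{L^{q,s}(\Omega)}\le C\|\Ma(|\mathcal E|^p)\|_{L^{q,s}(\Omega)},\qquad |\mathcal E|^p:=|\mathbf F|^p+|\nabla g|^p+(D|f|)^{p'}.
\end{align}
The factor $D$ makes \eqref{eq:goal} invariant under dilations. It can be omitted, as in \cite{NT}, if $C$ is allowed to depend on $D$.

\medskip
1.1. \textbf{Relation to prior works.} Nonlinear Calder\'on--Zygmund theory goes back to Iwaniec \cite{Iw}. Level-set arguments were brought into it by Caffarelli and Peral \cite{CP} and adapted to Reifenberg flat domains by Byun and Wang \cite{BW}. For measurable coefficients and domains with uniformly $p$-thick complement, Kilpel\"ainen and Koskela \cite{KK} proved global higher integrability. Lorentz--Morrey bounds in that setting are due to Phuc \cite{Ph} and to Adimurthi and Phuc \cite{AP}. Interior pointwise bounds for fractional maximal functions of the gradient were obtained by Kuusi and Mingione \cite{KM}.

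The closest work to ours is that of Nguyen and Tran \cite{NT}, which extends \cite{TN}. Assuming \eqref{cond:A1} and \eqref{cond:A2}, they obtain \eqref{eq:goal} for $0<s\le\infty$ in two situations. If $\R^n\setminus\Omega$ is uniformly $p$-thick, their range is
\begin{align}\label{eq:oldrange}
0\le\alpha<\frac n\gamma,\qquad \frac1q>\frac1\gamma-\frac\alpha n,
\end{align}
where $\gamma>1$ is the exponent in the reverse H\"older inequality \eqref{eq:RH} below. If $\Omega$ is sufficiently flat in the sense of Reifenberg and $\mathbb A$ has small BMO seminorm in $x$, they reach all $0\le\alpha<n$ and $0<q<\infty$. The abstract theory of \cite[Theorem B]{NT2} has the same two ranges. Related and later papers treat other function spaces and other operators; see for example \cite{TN2,NTDV,QNT,TBN}. To our knowledge, the range \eqref{eq:oldrange} has not been enlarged for finite $q$, and \eqref{eq:goal} has not been studied on general open sets. On such sets there is no uniform reverse H\"older inequality, and putting $\gamma=1$ in \eqref{eq:oldrange} leaves only $q<n/(n-\alpha)$, the range that corresponds to the energy estimate. We show that the true threshold is $p/(p-\alpha)$.

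Several classical ideas enter the proofs. We use De Giorgi's truncations, Agmon's exponential weights \cite{Ag}, the covering argument behind Adams' trace inequality (see \cite[Chapter 7]{AH}), good-$\lambda$ inequalities in the style of \cite{MW}, and an inequality of Meyers--Ziemer type \cite{MZ,BMOPR}. The principle that a Morrey exponent can replace the dimension in the mapping properties of fractional integrals is due to Adams \cite{Ad}, and was used for gradient estimates by Mingione \cite{Mi}. Our counterexamples combine the critically perforated domains of \cite{CM} with the capacity estimates for Cantor sets in \cite[Section 5.3]{AH}.

\medskip
1.2. \textbf{Notation and Definitions.}
\begin{itemize}
\item The positive constants $C,c$ may change from line to line. They depend only on $n,p,\Lambda_1,\Lambda_2$ and the exponents in the statement at hand, unless we say otherwise.
\item $|E|$ is the Lebesgue measure of $E$, $\chi_E$ is its indicator and $\fint_E$ is the average over $E$. Balls $B=B_r(x)$ are open, and $tB=B_{tr}(x)$. A radius is \emph{dyadic} if it belongs to $2^{\Z}$.
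\item Functions defined on $\Omega$, such as $|\nabla u|^p$ and $|\mathcal E|^p$, are extended by zero to $\R^n$.
\item We write $d(h;\lambda)=|\{x\in\Omega:|h(x)|>\lambda\}|$.
\end{itemize}

\begin{definition}[Weak solution]
We call $u\in g+W^{1,p}_0(\Omega)$ a weak solution of \eqref{eq:main} if
\begin{align*}
\int_\Omega\langle\mathbb A(x,\nabla u)-\mathbb B(x,\mathbf F),\nabla\varphi\rangle\,dx=-\int_\Omega f\varphi\,dx\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega).
\end{align*}
\end{definition}

\begin{definition}[Thick complement]
Let $\mathrm{cap}_p$ be the variational $p$-capacity. The set $\R^n\setminus\Omega$ is uniformly $p$-thick with constants $c_0,r_0>0$ if
\begin{align}\tag{$\mathcal{HP}$}\label{hyp:P}
\mathrm{cap}_p\big(\overline B_r(x)\setminus\Omega,B_{2r}(x)\big)\ge c_0\,\mathrm{cap}_p\big(\overline B_r(x),B_{2r}(x)\big)\qquad\text{for }x\notin\Omega,\ 0<r\le r_0.
\end{align}
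\end{definition}

\begin{definition}[Lorentz spaces]
For $0<q<\infty$ and $0<s\le\infty$, $\|h\|_{L^{q,s}(\Omega)}$ is the quasi-norm of $\lambda\mapsto\lambda\,d(h;\lambda)^{1/q}$ in $L^s((0,\infty),d\lambda/\lambda)$. We also allow $q=\infty$, always with $s=\infty$, and put $L^{\infty,\infty}=L^\infty$.
\end{definition}

\begin{definition}[Fractional maximal function]
For $0\le\alpha<n$ we set $\Ma h(x)=\sup_{r>0}r^\alpha\fint_{B_r(x)}|h|$, and $\M=\M_0$.
\end{definition}

The function $\Ma h$ is lower semicontinuous and satisfies the standard weak type bound
\begin{align}\label{eq:weak}
|\{\Ma h>\lambda\}|\le C\big(\lambda^{-1}\|h\|_{L^1(\R^n)}\big)^{\frac{n}{n-\alpha}}.
\end{align}

\medskip
1.3. \textbf{Statement of the Main Results.} In what follows, $u$ is any weak solution of \eqref{eq:main} and \eqref{cond:A1} is in force.

\begin{theorem}[Level-set inequality on arbitrary open sets]\label{theo:level}
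Let $0<\alpha<n$ and $1<Q<\infty$ satisfy $1/Q>1-\alpha/p$. Then, for all $\lambda>0$,
\begin{align*}
d\big(\Ma(|\nabla u|^p);\lambda\big)\le C\int_\Omega\min\left\{\frac{\Ma(|\mathcal E|^p)}{\lambda},\left(\frac{\Ma(|\mathcal E|^p)}{\lambda}\right)^Q\right\}dx,
\end{align*}
where $C=C(n,p,\Lambda_1,\Lambda_2,\alpha,Q)$.
\end{theorem}

\begin{theorem}[Global Lorentz estimate on arbitrary open sets]\label{theo:main}
Let $0\le\alpha<n$ and $0<q,s\le\infty$. If
\begin{align}\label{eq:range}
\frac1q>1-\frac\alpha p\qquad\text{or}\qquad(\alpha,q,s)=(1,p',p'),
\end{align}
then \eqref{eq:goal} holds with $C=C(n,p,\Lambda_1,\Lambda_2,\alpha,q,s)$. If $\alpha>p$, then moreover
\begin{align}\label{eq:pointwise}
\Ma(|\nabla u|^p)(x)\le C\,\Ma(|\mathcal E|^p)(x)\qquad\text{for all }x\in\R^n.
\end{align}
\end{theorem}

\begin{theorem}[Sharpness]\label{theo:sharp}
Let $1<p<n$, $0\le\alpha<n$ and $0<q,s\le\infty$, and suppose that \eqref{eq:range} fails. Then \eqref{eq:goal} does not hold with a constant independent of $\Omega$, even for $p$-harmonic functions (with $f=0$ and $\mathbf F=0$) having Lipschitz boundary data, on finite disjoint unions of Lipschitz domains in the unit ball.
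\end{theorem}

\begin{theorem}[Global Lorentz estimate under assumption \eqref{hyp:P}]\label{theo:thick}
Assume also \eqref{cond:A2} and \eqref{hyp:P}. Let $\gamma>1$ and $b\in(0,p)$, with $b\le n/\gamma$, be the exponents of Lemma~\ref{lem:known}. Then \eqref{eq:goal} holds for $0\le\alpha<n$, $0<s\le\infty$ and all finite $q>0$ with
\begin{align}\label{eq:thickrange}
\frac1q>\frac1\gamma-\frac{\alpha}{\gamma b}.
\end{align}
Here $C$ depends also on $c_0$ and $D/r_0$.
\end{theorem}

We compare these statements with \cite{NT}. For $p\le\alpha<n$, Theorem~\ref{theo:main} gives the whole conclusion of the Reifenberg theorem of \cite{NT}, with flatness, the BMO condition and monotonicity all removed. Its restriction on $q$ is weaker than the one in \eqref{eq:oldrange} as soon as $\alpha(1/p-1/n)>1-1/\gamma$, although it assumes no thickness. Under the hypotheses used for \eqref{eq:oldrange}, the range \eqref{eq:thickrange} always contains \eqref{eq:oldrange}. It is strictly larger for every $\alpha>0$ if $\gamma b<n$, and in particular if $\gamma p\le n$.

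The pointwise bound \eqref{eq:pointwise} is close in spirit to known potential and Morrey estimates \cite{KiMa,KM,Ph}, and we include it to complete the classification. The main content of Theorem~\ref{theo:main} is the case $0<\alpha\le p<n$.

\medskip
1.4. \textbf{Paper Overview.} Section~\ref{sec:energy} contains energy estimates for truncations of $u-g$. In Section~\ref{sec:levelset} we show that the energy can concentrate at a scale $r$ only where $|u-g|$ is large on a fixed portion of a ball of radius $r$. We then prove a good-$\lambda$ inequality for the amount of data carried by such balls. This step takes the place of the comparison with a homogeneous problem. The four theorems are proved in Section~\ref{sec:proofs}.

\section{Lebesgue energy estimates}\label{sec:energy}

\subsection{Global estimate}

\begin{lemma}\label{lem:conv}
If $\Gamma\ge0$ is radial, nonincreasing and integrable, then $\Ma(\Gamma*h)\le2^n\|\Gamma\|_{L^1}\Ma h$ for all $h\ge0$.
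\end{lemma}
\begin{proof}
Put $\Gamma_t=\chi_{B_t(0)}/|B_t|$. Then $\Gamma$ is a superposition of the $\Gamma_t$ with total mass $\|\Gamma\|_{L^1}$. Moreover $\Gamma_r*\Gamma_t\le2^n\Gamma_R$ with $R=2\max\{r,t\}\ge r$, so $r^\alpha\,\Gamma_r*\Gamma_t*h\le2^n\Ma h$.
\end{proof}

Let $V$ be the gradient of the Newtonian potential of $f$, normalized so that $\dv V=f$. We put
\begin{gather*}
w=u-g,\qquad H=\big(\mathbb A(x,\nabla u)-\mathbb B(x,\mathbf F)-V\big)\chi_\Omega,\\
\mu=|\nabla w|^p,\qquad \nu=\big(|\mathbf F|^p+|\nabla g|^p+|V|^{p'}\big)\chi_\Omega.
\end{gather*}
The zero extension of $w$ belongs to $W^{1,p}(\R^n)$. Integrals with no indicated domain are over $\R^n$.

\begin{lemma}\label{lem:global}
We have $\int\langle H,\nabla\varphi\rangle=0$ for all $\varphi\in W^{1,p}_0(\Omega)$, and
\begin{gather}
\langle H,\nabla w\rangle\ge c\mu-C\nu,\qquad|H|^{p'}\le C(\mu+\nu),\qquad\int\mu\le C\int\nu<\infty,\label{eq:struct}\\
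\Ma(|\nabla u|^p)\le C(\Ma\mu+\Ma\nu),\qquad\Ma\nu\le C\,\Ma(|\mathcal E|^p).\label{eq:reduce}
\end{gather}
\end{lemma}
\begin{proof}
On $\Omega$ we have $|V|\le C\,\Gamma*|f|$, where $\Gamma=|x|^{1-n}\chi_{B_D(0)}$ and $\|\Gamma\|_{L^1}=CD$. By Jensen's inequality, $|V|^{p'}\le CD^{-1}\,\Gamma*(D|f|)^{p'}$ on $\Omega$. Hence $\nu\in L^1$, and Lemma~\ref{lem:conv} gives the second part of \eqref{eq:reduce}. The first part is clear. The identity for $H$ is the weak formulation. The two pointwise bounds in \eqref{eq:struct} follow from \eqref{cond:A1} and Young's inequality, and the integral bound follows by taking $\varphi=w$.
\end{proof}

By \eqref{eq:reduce}, it suffices to prove the positive results with $\mu,\nu$ in place of $|\nabla u|^p,|\mathcal E|^p$.

\subsection{Local estimates for truncations}

For $k\ge0$ and $t>0$ we write
\begin{align*}
w_k=(|w|-k)_+,\qquad a_t(x)=t^\alpha\fint_{B_t(x)}\mu.
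\end{align*}
Since $\mu\in L^1$ and $\alpha<n$, we have $a_t(x)\to0$ as $t\to\infty$. We shall use the following form of Poincar\'e's inequality (see \cite[Lemmas 7.12 and 7.16]{GT}). If $\phi\in W^{1,p}(B_r)$ and $|B_r\cap\{\phi\ne0\}|\le\theta|B_r|$ with $\theta\le1/2$, then
\begin{align}\label{eq:poincare}
\int_{B_r}|\phi|^p\le C\theta^{p/n}r^p\int_{B_r}|\nabla\phi|^p.
\end{align}

\begin{lemma}\label{lem:cacc}
For $k\ge0$ and every bounded Lipschitz function $\zeta\ge0$ on $\R^n$,
\begin{align}
\int\zeta^p|\nabla w_k|^p&\le C\int w_k^p|\nabla\zeta|^p+C\int_{\{|w|>k\}}\zeta^p\nu,\label{eq:cacc1}\\
\int\zeta^p\mu&\le Ck^p\int_\Omega|\nabla\zeta|^p+C\int\zeta^p\big(|\nabla w_k|^p+\nu\big).\label{eq:cacc2}
\end{align}
\end{lemma}
\begin{proof}
Take $\varphi=\zeta^pw_k\,\mathrm{sgn}\,w$ in Lemma~\ref{lem:global}. This gives
\begin{align*}
\int_{\{|w|>k\}}\zeta^p\langle H,\nabla w\rangle\le p\int_{\{|w|>k\}}\zeta^{p-1}|H|\,w_k|\nabla\zeta|,
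\end{align*}
and \eqref{eq:cacc1} follows from \eqref{eq:struct} and Young's inequality. The choice $\varphi=\zeta^p\min\{|w|,k\}\,\mathrm{sgn}\,w$ gives
\begin{align*}
\int_{\{|w|\le k\}}\zeta^p\mu\le C\int\zeta^p\nu+Ck\int\zeta^{p-1}|H||\nabla\zeta|\le\frac12\int\zeta^p\mu+C\int\zeta^p\nu+Ck^p\int_\Omega|\nabla\zeta|^p.
\end{align*}
Adding $\int\zeta^p|\nabla w_k|^p$ to both sides proves \eqref{eq:cacc2}.
\end{proof}

\begin{lemma}\label{lem:light}
There is $\eta=\eta(n,p,\Lambda_1,\Lambda_2)\in(0,1/2]$ with the following property. If $k\ge0$ and $|B_r(x)\cap\{|w|>k\}|\le\eta|B_r|$, then
\begin{align*}
a_{r/2}(x)\le\tfrac12a_r(x)+Ck^pr^{\alpha-p}+C\,\Ma\nu(x).
\end{align*}
\end{lemma}
\begin{proof}
Apply \eqref{eq:cacc1} at level $0$ with a standard cut-off, then use $|w|\le k+w_k$ and \eqref{eq:poincare} for $w_k$:
\begin{align*}
\fint_{B_{r/2}(x)}\mu\le\frac{C}{r^p}\fint_{B_r(x)}|w|^p+C\fint_{B_r(x)}\nu\le\frac{Ck^p}{r^p}+C\eta^{p/n}\fint_{B_r(x)}\mu+C\fint_{B_r(x)}\nu.
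\end{align*}
Choose $\eta$ with $C\eta^{p/n}\le1/2$ and multiply by $r^\alpha$.
\end{proof}

We fix this $\eta$. A ball $B$ is called \emph{$k$-heavy} if $|B\cap\{|w|>k\}|>\eta|B|$. We denote by $S(r,k)$ the union of all $k$-heavy balls of radius $r$. The next lemma bounds the energy of $w_k$ on this open set by the data near it.

\begin{lemma}\label{lem:agmon}
There is $\sigma=\sigma(n,p,\Lambda_1,\Lambda_2)\in(0,1)$ for which the functions
\begin{align*}
\nu_r(x)=r^{-n}\int e^{-p\sigma|x-y|/r}\nu(y)\,dy
\end{align*}
have the following property. For all $r,k>0$ there is a nonnegative $\phi_{r,k}\in W^{1,p}_0(\Omega)$ with
\begin{align*}
\phi_{r,k}=w_k\ \text{ on }S(r,k),\qquad\int|\nabla\phi_{r,k}|^p\le C\int_{S(r,k)}\nu_r.
\end{align*}
\end{lemma}
\begin{proof}
Let $S=S(r,k)$. If $S$ is empty, take $\phi_{r,k}=0$. Otherwise put $\zeta=\exp(-\sigma\,\mathrm{dist}(\cdot,S)/r)$ and $\phi_{r,k}=\zeta w_k$. Cover $\R^n\setminus S$ by balls of radius $r$ with centres outside $S$ and bounded overlap. None of these balls is $k$-heavy, and on each of them $\sup\zeta\le e^2\inf\zeta$. Hence \eqref{eq:poincare} yields
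\begin{align*}
\int w_k^p|\nabla\zeta|^p\le\frac{\sigma^p}{r^p}\int_{\R^n\setminus S}\zeta^pw_k^p\le C\sigma^p\int\zeta^p|\nabla w_k|^p,
\end{align*}
with $C$ independent of $\sigma$. For small $\sigma$ this term can be absorbed in \eqref{eq:cacc1}, and we obtain $\int|\nabla\phi_{r,k}|^p\le C\int\zeta^p\nu$.

For each $y$, the set $S$ contains a ball of radius $r$ on which $|x-y|\le\mathrm{dist}(y,S)+3r$. Therefore $\zeta(y)^p\le Cr^{-n}\int_Se^{-p\sigma|x-y|/r}dx$, and Fubini's theorem finishes the proof.
\end{proof}

By Lemma~\ref{lem:conv}, $\Ma\nu_r\le C\,\Ma\nu$. So for every $r>0$ and every ball $B$ of radius $t$,
\begin{align}\label{eq:nur}
\int_{5B}\nu_r\le Ct^{n-\alpha}\inf_B\Ma\nu.
\end{align}

The following lemma is needed only for \eqref{eq:pointwise}.

\begin{lemma}\label{lem:DG}
For every ball $B=B_R(x)$ and $0<\theta\le1/2$,
\begin{align*}
\fint_{\theta B}|w|^p\le C\fint_B|w|^p+C\theta^{-n}R^p\fint_B\nu.
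\end{align*}
\end{lemma}
\begin{proof}
We use only \eqref{eq:cacc1}, so by scaling we may take $B=B_1(0)$. We may also assume $Y_0:=\int_B|w|^p>0$. Let $X=\int_B\nu$ and $k^p=LY_0$, with $L$ to be chosen. Put
\begin{align*}
R_i=\tfrac12+2^{-i-1},\qquad k_i=k(1-2^{-i}),\qquad Y_i=\int_{B_{R_i}}w_{k_i}^p.
\end{align*}
Let $\zeta$ be a standard cut-off between $B_{R_{i+1}}$ and $B_{R_i}$. The set where $\zeta w_{k_{i+1}}\ne0$ lies in $B_1$ and has measure at most $2^{(i+1)p}k^{-p}Y_i$. By \eqref{eq:poincare} on $B_2$ and \eqref{eq:cacc1},
\begin{align*}
Y_{i+1}\le C4^{ip}(k^{-p}Y_i)^{p/n}(Y_i+X).
\end{align*}
Fix $L$ with $2CL^{-p/n}\le4^{-n}$. If $Y_i>X$ for all $i$, induction gives $Y_i\le4^{-ni}Y_0$. So in every case $\int_{B_{1/2}}w_k^p\le\inf_iY_i\le X$. Now use $|w|\le k+w_k$.
\end{proof}

For Theorem~\ref{theo:thick} we quote two known estimates for homogeneous equations. See \cite[Theorems 6.7 and 7.7]{Giu} for interior balls, and \cite{KK,Ph} and \cite[Section 3]{AP} for balls meeting the boundary.

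\begin{lemma}\label{lem:known}
Assume \eqref{cond:A1}, \eqref{cond:A2} and \eqref{hyp:P}. There are $\gamma>1$, $b\in(0,p)$ and $C$, depending on $n,p,\Lambda_1,\Lambda_2,c_0$, with the following property. If $R\le r_0$ and $v\in W^{1,p}_0(\Omega)$ solves $\dv(\mathbb A(x,\nabla v))=0$ in $\Omega\cap B_R(y)$, then
\begin{align}
\Big(\fint_{B_{R/2}(y)}|\nabla v|^{\gamma p}\Big)^{1/\gamma}&\le C\fint_{B_R(y)}|\nabla v|^p,\label{eq:RH}\\
\fint_{B_t(y)}|\nabla v|^p&\le C\Big(\frac Rt\Big)^b\fint_{B_R(y)}|\nabla v|^p\qquad(0<t\le R).\label{eq:morrey}
\end{align}
\end{lemma}

By H\"older's inequality, \eqref{eq:RH} implies \eqref{eq:morrey} with $n/\gamma$ in place of $b$. We therefore always take $b\le n/\gamma$.

\section{Level-set inequalities}\label{sec:levelset}

A ball $B$ is called \emph{dense} if $|B\cap\Omega|>2^{-n}\eta|B|$. Dense balls have bounded radii, and a ball that is not dense is not $k$-heavy for any $k\ge0$. Working with dense balls lets us measure level sets inside $\Omega$ without a density assumption on $\Omega$.

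We use Vitali's lemma in the following form. A family of balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that each ball of the family lies in some $5B_i$ and has radius at most twice that of this $B_i$.

For $r,\lambda,t,\tau>0$ define
\begin{gather*}
k(r,\lambda)=(\lambda r^{p-\alpha})^{1/p},\qquad m(r,\lambda)=\int_{S(r,k(r,\lambda))}\nu_r,\qquad\mathcal N(\lambda)=\sum_{r\in2^{\Z}}r^\alpha m(r,\lambda),\\
G(t,\tau)=\{x\in\R^n:\ B_t(x)\text{ is dense and }\Ma\nu>\tau\text{ on all of }B_t(x)\}.
\end{gather*}
We have $m(r,\lambda)\le C\|\nu\|_{L^1}$, and $m(r,\lambda)=0$ when $\eta|B_r|\ge|\Omega|$. Hence $\mathcal N$ is a bounded function if $\alpha>0$.

\begin{lemma}\label{lem:A1}
There is a constant $T$ such that, for all $\lambda>0$,
\begin{align*}
|\{\Ma\mu>2^nT\lambda,\ \Ma\nu\le\lambda\}|\le C\lambda^{-1}\mathcal N(\lambda).
\end{align*}
\end{lemma}
\begin{proof}
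Let $x$ belong to the set on the left. We have $\Ma\mu(x)\le2^n\sup_{t\in2^{\Z}}a_t(x)$, and $a_t(x)\to0$ as $t\to\infty$. So there is a dyadic $r$ with
\begin{align*}
a_{r/2}(x)>T\lambda\ge a_r(x).
\end{align*}
Put $k=k(r,\lambda)$. If $B_r(x)$ were not $k$-heavy, Lemma~\ref{lem:light} would give $T\lambda<T\lambda/2+C\lambda$, which is false for large $T$. Thus $B_r(x)\subset S(r,k)$, and $w_k=\phi_{r,k}$ on this ball. By \eqref{eq:cacc2},
\begin{align*}
T\lambda<a_{r/2}(x)\le C\lambda+Cr^\alpha\fint_{B_r(x)}|\nabla\phi_{r,k}|^p.
\end{align*}
For large $T$ it follows that $r^\alpha\fint_{B_r(x)}|\nabla\phi_{r,k}|^p>\lambda$. For fixed $r$, Chebyshev's inequality and Lemma~\ref{lem:agmon} bound the measure of the set of such $x$ by
\begin{align*}
\lambda^{-1}r^\alpha\int|\nabla\phi_{r,k}|^p\le C\lambda^{-1}r^\alpha m(r,\lambda).
\end{align*}
It remains to sum over $r$.
\end{proof}

The next lemma is the central step.

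\begin{lemma}[Good-$\lambda$ inequality at a fixed scale]\label{lem:A2}
Let $\beta>p$. There is $C_1=C_1(n,p,\Lambda_1,\Lambda_2,\alpha,\beta)$ such that, for all $r,\lambda,\varepsilon>0$,
\begin{align*}
m(r,2^p\lambda)\le C_1\varepsilon\,m(r,\lambda)+\sum_{j\ge1}\int_{G(2^jr,\,\varepsilon2^{-j(\beta-\alpha)}\lambda)}\nu_r.
\end{align*}
\end{lemma}
\begin{proof}
Put $k=k(r,\lambda)$ and $\phi=\phi_{r,k}$, and note that $k(r,2^p\lambda)=2k$. Let $x\in S(r,2k)$ and $B^j=B_{2^jr}(x)$. The ball $B^1$ contains a $2k$-heavy ball of radius $r$. That ball is also $k$-heavy, so $\phi=w_k$ on it. Therefore $\phi>k$ on a subset of $B^1\cap\Omega$ of measure greater than $2^{-n}\eta|B^1|$. In particular $B^1$ is dense and $\fint_{B^1}\phi\ge ck$.

Let $J\ge1$ be the first index with $|B^J\cap\Omega|\le|B^J|/2$. For $1<j\le J$ we have $|B^j\cap\Omega|>|B^{j-1}|/2$, so all the balls $B^1,\dots,B^J$ are dense. We estimate $\fint_{B^J}\phi$ by \eqref{eq:poincare}, and the differences of consecutive averages by the usual Poincar\'e inequality. This gives
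\begin{align*}
k\le C\fint_{B^1}\phi\le C\sum_{j=1}^J2^jr\Big(\fint_{B^j}|\nabla\phi|^p\Big)^{1/p}.
\end{align*}
Since $\sum_j2^{-j(\beta-p)/p}<\infty$, there is $j=j(x)\le J$ such that $t=2^jr$ satisfies $t^p\fint_{B^j}|\nabla\phi|^p\ge c\,2^{-j(\beta-p)}k^p$. As $k^p=\lambda r^{p-\alpha}$, this reads
\begin{align}\label{eq:stop}
\int_{B^j}|\nabla\phi|^p\ge c\,t^{n-\alpha}\,2^{-j(\beta-\alpha)}\lambda.
\end{align}

Suppose now that $x$ lies in none of the sets $G$ in the statement. The ball $B^{j(x)}$ is dense, so it contains a point where $\Ma\nu\le\varepsilon2^{-j(x)(\beta-\alpha)}\lambda$. By \eqref{eq:nur} and \eqref{eq:stop},
\begin{align*}
\int_{5B^{j(x)}}\nu_r\le C\varepsilon\int_{B^{j(x)}}|\nabla\phi|^p.
\end{align*}
By Vitali's lemma, the integral of $\nu_r$ over the set of all such $x$ is at most $C\varepsilon\int|\nabla\phi|^p$. Lemma~\ref{lem:agmon} bounds this by $C_1\varepsilon\,m(r,\lambda)$.
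\end{proof}

\begin{lemma}\label{lem:A3}
If $\alpha>0$, then for all $j\ge1$ and $\tau>0$,
\begin{align*}
\sum_{r\in2^{\Z}}r^\alpha\int_{G(2^jr,\tau)}\nu_r\le C2^{-j\alpha}\int_{\Omega\cap\{\Ma\nu>\tau\}}\Ma\nu.
\end{align*}
\end{lemma}
\begin{proof}
Apply Vitali's lemma to all dense balls contained in $\{\Ma\nu>\tau\}$. We get disjoint balls $B_i$ of radii $t_i$ such that $G(t,\tau)$ is covered by those $5B_i$ with $t\le2t_i$. By \eqref{eq:nur}, the left side is at most
\begin{align*}
C\sum_i\Big(\sum_{r\in2^{\Z},\ 2^jr\le2t_i}r^\alpha\Big)t_i^{n-\alpha}\inf_{B_i}\Ma\nu\le C2^{-j\alpha}\sum_i|B_i|\inf_{B_i}\Ma\nu.
\end{align*}
Finally, $|B_i|\le C|B_i\cap\Omega|$ because $B_i$ is dense.
\end{proof}

These three lemmas will give Theorem~\ref{theo:level}. The remaining two are used for $q\le1$ and for Theorem~\ref{theo:thick}. They follow the scheme of \cite{NT}; the additions are the use of dense balls and of the decay estimate \eqref{eq:morrey}. For $\lambda>0$, $T\ge1$ and $0<\delta\le1$ put
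\begin{align*}
\mathcal V=\{x\in\Omega:\ \Ma\mu(x)>T\lambda,\ \Ma\nu(x)\le\delta\lambda\}.
\end{align*}

\begin{lemma}[Covering lemma]\label{lem:cover}
There are disjoint balls $B_i=B_{r_i}(x_i)$ with $x_i\in\mathcal V$ such that
\begin{align}\label{eq:cover}
\mathcal V\subset\bigcup_i5B_i,\qquad\sum_i|B_i|\le C\,d(\Ma\mu;\lambda),\qquad\int_{12B_i}\mu\le C\lambda r_i^{n-\alpha}.
\end{align}
Moreover, there is a constant $T_0$ such that, if $T\ge T_0$ and $x\in\mathcal V\cap5B_i$, then $a_t(x)>T\lambda$ for some $t<r_i$.
\end{lemma}
\begin{proof}
For $x\in\mathcal V$, let $r(x)$ be the largest dyadic $t$ such that $B_t(x)$ is dense and contained in $\{\Ma\mu>\lambda\}$. It exists because this set and $\Omega$ are open. Let $t>r(x)$ be dyadic. If $B_t(x)$ contains a point where $\Ma\mu\le\lambda$, then $a_{t/2}(x)\le C\lambda$. Otherwise $B_t(x)$ is not dense, and Lemma~\ref{lem:light} applies with $k=0$. In both cases
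\begin{align*}
a_{t/2}(x)\le\tfrac12a_t(x)+C\lambda.
\end{align*}
Since $a_t(x)\to0$, iteration gives $a_t(x)\le C\lambda$ for all dyadic $t\ge r(x)$, and hence for all $t\ge r(x)$. Vitali's lemma for the balls $B_{r(x)}(x)$ now gives \eqref{eq:cover}. If $x\in5B_i$ and $t\ge r_i$, then $a_t(x)\le Ca_{6t}(x_i)\le C\lambda$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:B}
Suppose that either
\begin{itemize}
\item[(i)] $Q=n/(n-\alpha)$; or
\item[(ii)] \eqref{cond:A2} and \eqref{hyp:P} hold, and $Q=\gamma b/(b-\alpha)$ if $\alpha<b$, while $Q\in(0,\infty)$ is arbitrary if $\alpha\ge b$.
\end{itemize}
Then for every sufficiently large $T$ there is $\delta\in(0,1]$ such that, for all $\lambda>0$,
\begin{align}\label{eq:goodlambda}
d(\Ma\mu;T\lambda)\le CT^{-Q}d(\Ma\mu;\lambda)+d(\Ma\nu;\delta\lambda),
\end{align}
with $C$ independent of $T$. In case (ii) the constants depend also on $c_0$ and $D/r_0$.
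\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cover}, it is enough to show that $|\mathcal V\cap5B_i|\le CT^{-Q}|B_i|$. In case (i) take $\delta=1$. On $\mathcal V\cap5B_i$ we have $\Ma(\mu\chi_{6B_i})>T\lambda$, so the claim follows from \eqref{eq:weak} and \eqref{eq:cover}.

In case (ii), suppose first that $12r_i>r_0$. Since $\Ma\nu(x_i)\le\delta\lambda$, \eqref{eq:struct} gives $\int\mu\le C\delta\lambda D^{n-\alpha}$. By \eqref{eq:weak}, $|\mathcal V|\le C\delta D^n\le C\delta|B_i|$, which suffices if $\delta\le T^{-Q}$.

Now let $12r_i\le r_0$ and $B=12B_i$. Let $v\in w+W^{1,p}_0(\Omega\cap B)$ solve $\dv(\mathbb A(x,\nabla v))=0$ in $\Omega\cap B$, with $v=w$ elsewhere. Testing with $w-v$ gives $\int_B|\nabla v|^p\le C\int_B\mu\le C\lambda r_i^{n-\alpha}$. We also have $\int_B\nu\le C\delta\lambda r_i^{n-\alpha}$. Testing both equations with $w-v$ and using H\"older's inequality, we find
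\begin{align*}
\Lambda_2\int_{\Omega\cap B}\Phi(\nabla u,\nabla v)&\le\int_{\Omega\cap B}\langle\mathbb B(x,\mathbf F)+V,\nabla w-\nabla v\rangle+\langle\mathbb A(x,\nabla u)-\mathbb A(x,\nabla v),\nabla g\rangle\\
&\le C(\delta^{1/p'}+\delta^{1/p})\lambda r_i^{n-\alpha}.
\end{align*}
Recall that $|z_1-z_2|^p\le C\Phi(z_1,z_2)$ if $p\ge2$, and $|z_1-z_2|^p\le\Phi(z_1,z_2)^{p/2}(|z_1|+|z_2|)^{p(2-p)/2}$ if $p<2$. Using H\"older's inequality in the second case, we obtain
\begin{align}\label{eq:comparison}
\int|\nabla w-\nabla v|^p\le C\delta^\kappa\lambda r_i^{n-\alpha}\qquad\text{for some }\kappa=\kappa(p)\in(0,1).
\end{align}

Let $x\in\mathcal V\cap5B_i$, and let $t<r_i$ be as in Lemma~\ref{lem:cover}. Then
\begin{align*}
\Ma(|\nabla w-\nabla v|^p)(x)>2^{-p}T\lambda\qquad\text{or}\qquad t^\alpha\fint_{B_t(x)}|\nabla v|^p>2^{-p}T\lambda.
\end{align*}
By \eqref{eq:weak} and \eqref{eq:comparison}, the first alternative holds on a set of measure at most $C\delta^\kappa|B_i|$. In the second, \eqref{eq:morrey} on $B_{r_i}(x)$ gives $T\le C(r_i/t)^{b-\alpha}$. This is impossible if $\alpha\ge b$ and $T$ is large. If $\alpha<b$, it forces $t\le CT^{-1/(b-\alpha)}r_i$, and so
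\begin{align*}
\M(|\nabla v|^p\chi_{6B_i})(x)>c\,T^{b/(b-\alpha)}\lambda r_i^{-\alpha}.
\end{align*}
By \eqref{eq:RH} on $B$ and the boundedness of $\M$ on $L^\gamma$, this happens on a set of measure at most $CT^{-Q}|B_i|$. We conclude by choosing $\delta^\kappa=T^{-Q}$.
\end{proof}

\section{Proofs of main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:level}]
Put $h=\Ma\nu$ and $\beta=\alpha Q/(Q-1)$. The hypothesis on $Q$ says exactly that $\beta>p$. Since $(\beta-\alpha)(Q-1)=\alpha$, we have
\begin{align*}
\sum_{j\ge1}2^{-j\alpha}\chi_{\{h>\varepsilon2^{-j(\beta-\alpha)}\lambda\}}\le C\min\Big\{1,\frac{h}{\varepsilon\lambda}\Big\}^{Q-1}.
\end{align*}
Fix $\varepsilon$ by $C_1\varepsilon=2^{-pQ}$. Multiply the inequality of Lemma~\ref{lem:A2} by $r^\alpha$, sum over dyadic $r$, and apply Lemma~\ref{lem:A3}. The result is
\begin{align*}
\mathcal N(2^p\lambda)\le2^{-pQ}\mathcal N(\lambda)+C\Theta(\lambda),\qquad\Theta(\lambda):=\int_\Omega h\min\{1,h/\lambda\}^{Q-1}.
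\end{align*}
The function $\mathcal N$ is bounded, and $\Theta(2^{-ip}\lambda)\le2^{ip(Q-1)}\Theta(\lambda)$. Iteration therefore gives
\begin{align*}
\mathcal N(\lambda)\le C\sum_{i\ge1}2^{-(i-1)pQ}\,\Theta(2^{-ip}\lambda)\le C\Theta(\lambda).
\end{align*}
By Lemma~\ref{lem:A1}, $d(\Ma\mu;2^nT\lambda)\le d(h;\lambda)+C\lambda^{-1}\Theta(\lambda)\le C\lambda^{-1}\Theta(\lambda)$. Together with \eqref{eq:reduce} and a rescaling of $\lambda$, this proves the theorem.
\end{proof}

We pass from level sets to norms by the following observation. Let $0<q<\infty$ and $0<\vartheta<1$, and suppose that
\begin{align}\label{eq:transfer}
d(h_1;\lambda)\le\sum_{l\in\Z}A_l\,d(h_2;t_l\lambda)\quad\text{for all }\lambda>0,\qquad\text{where }0\le A_lt_l^{-q}\le C\vartheta^{|l|}.
\end{align}
Then $\|h_1\|_{L^{q,s}(\Omega)}\le C\|h_2\|_{L^{q,s}(\Omega)}$ for all $0<s\le\infty$. Indeed, $\|h\|_{L^{q,s}(\Omega)}^q$ is the quasi-norm of $\lambda^qd(h;\lambda)$ in $L^{s/q}(d\lambda/\lambda)$. This quasi-norm is invariant under dilations of $\lambda$, and its power $\min\{1,s/q\}$ is subadditive.

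In particular, the conclusion of Lemma~\ref{lem:B} implies \eqref{eq:goal} for all $q<Q$. To see this, fix $T$ with $CT^{-Q}\le T^{-q}/2$. Since $d\le|\Omega|$, iteration of \eqref{eq:goodlambda} gives
\begin{align}\label{eq:iterated}
d(\Ma\mu;\lambda)\le\sum_{l\ge0}2^{-l}T^{-lq}\,d(\Ma\nu;\delta T^{-l-1}\lambda),
\end{align}
which has the form \eqref{eq:transfer}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\emph{Step 1: $q<\infty$ and $1/q>1-\alpha/p$.} If $q<n/(n-\alpha)$, use Lemma~\ref{lem:B}(i) and \eqref{eq:iterated}. Otherwise $\alpha>0$ and $q>1$. Choose $Q>q$ with $1/Q>1-\alpha/p$. Theorem~\ref{theo:level} gives
\begin{align*}
d\big(\Ma(|\nabla u|^p);\lambda\big)\le C\sum_{l\in\Z}\min\{2^l,2^{lQ}\}\,d\big(\Ma(|\mathcal E|^p);2^l\lambda\big).
\end{align*}
This has the form \eqref{eq:transfer} because $1<q<Q$.

\emph{Step 2: the bound \eqref{eq:pointwise}, which covers $q=\infty$.} Let $\alpha>p$, fix $x$, and put $\Psi(R)=R^{\alpha-p}\fint_{B_R(x)}|w|^p$. In Lemma~\ref{lem:DG} choose $\theta$ with $C\theta^{\alpha-p}\le1/2$. Then
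\begin{align*}
\Psi(\theta R)\le\tfrac12\Psi(R)+C\,\Ma\nu(x)\qquad\text{for all }R>0.
\end{align*}
Since $\Psi(R)\to0$ as $R\to\infty$, we get $\Psi\le C\,\Ma\nu(x)$. By \eqref{eq:cacc1} with $k=0$, $a_{R/2}(x)\le C\Psi(R)+C\,\Ma\nu(x)$, and \eqref{eq:pointwise} follows.

\emph{Step 3: $(\alpha,q,s)=(1,p',p')$.} We need the known inequality (see \cite{MZ,BMOPR})
\begin{align}\label{eq:MZ}
\int|\phi|\,\nu\le C\int|\nabla\phi|\,\M_1\nu,\qquad\phi\in C_c^\infty(\R^n),
\end{align}
whose proof we recall. For a.e. $\tau>0$ the bounded set $E=\{|\phi|>\tau\}$ has smooth boundary. Each point of $E$ is the centre of a ball $B$, of radius $r$ say, with $|B\cap E|=|B|/2$. By the relative isoperimetric inequality,
\begin{align*}
\int_{5B}\nu\le Cr^{n-1}\inf_B\M_1\nu\le C\int_{B\cap\partial E}\M_1\nu\,d\mathcal H^{n-1}.
\end{align*}
Vitali's lemma and the coarea formula give \eqref{eq:MZ}.

We may assume that $A:=\|\M_1\nu\|_{L^{p'}(\Omega)}$ is finite. By \eqref{eq:MZ}, H\"older's inequality and Fatou's lemma, $\int|\phi|\,\nu\le CA\|\nabla\phi\|_{L^p}$ for all $\phi\in W^{1,p}_0(\Omega)$. For $N>0$ let $Z=\min\{|w|,N\}^{p'}\in W^{1,p}_0(\Omega)$. Since $(p'-1)p=p'$, we have $|\nabla Z|^p\le CZ\mu$. Integrating \eqref{eq:cacc1}, with $\zeta\equiv1$, against $k^{p'-1}dk$ over $(0,N)$ gives $\int Z\mu\le C\int Z\nu$. Hence
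\begin{align*}
\int Z\mu\le C\int Z\nu\le CA\Big(\int Z\mu\Big)^{1/p}.
\end{align*}
These integrals are finite, so both are at most $CA^{p'}$. Letting $N\to\infty$ and using \eqref{eq:struct}, we obtain
\begin{align*}
\int|wH|^{p'}\le C\int|w|^{p'}(\mu+\nu)\le CA^{p'}.
\end{align*}
Finally, take $\varphi=\zeta w$ in Lemma~\ref{lem:global}, with $\zeta$ a standard cut-off between $B_r(x)$ and $B_{2r}(x)$. This gives
\begin{align*}
r\fint_{B_r(x)}\mu\le C\fint_{B_{2r}(x)}|wH|+Cr\fint_{B_{2r}(x)}\nu.
\end{align*}
Thus $\M_1\mu\le C\,\M(|wH|)+C\,\M_1\nu$, and the boundedness of $\M$ on $L^{p'}$ yields $\|\M_1\mu\|_{L^{p'}(\Omega)}\le CA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
Since \eqref{eq:goal} is invariant under translations and dilations, the size of the sets below is irrelevant. All constants are independent of the parameters $J$, $N$ and $\rho_j$.

\emph{The domains.} Let $J\ge2$, and let $\rho_0=1,\rho_1,\dots,\rho_J$ be positive numbers with $1/2\le\rho_{j+1}/\rho_j\le2$. Define $\ell_j$ by $2^{nj}\ell_j^{n-p}=\rho_j^{1-p}$. Then
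\begin{align}\label{eq:ratio}
c\le\ell_{j+1}/\ell_j\le2^{-1-\frac1{n-p}}.
\end{align}
Let $K_0=[0,1]^n$. Given $K_j$, a union of $2^{nj}$ closed cubes of side $\ell_j$, split each of its cubes into $2^n$ equal cubes and keep in each of these the concentric cube of side $\ell_{j+1}$. This defines $K_{j+1}$. Put
\begin{align*}
\Omega=\mathrm{int}\,K_0\setminus K_J,\qquad L_j=\mathrm{int}\,K_j\setminus K_{j+1}\subset\Omega\quad(0\le j<J).
\end{align*}
Then $\Omega$ is a Lipschitz domain, $|K_j|=\rho_j^{1-p}\ell_j^p$, and $L_j$ fills at least half of each cube of $K_j$. By \eqref{eq:ratio} there are Lipschitz functions $\psi_j$ with $\psi_j=1$ on $K_{j+1}$, $\psi_j=0$ outside $K_j$ and $|\nabla\psi_j|\le C/\ell_j$. For $0\le l<m\le J$ let $\psi_{l,m}=(m-l)^{-1}\sum_{j=l}^{m-1}\psi_j$. The sets $L_j$ are disjoint, so
\begin{align}\label{eq:psi}
\int|\nabla\psi_{l,m}|^p\le C(m-l)^{-p}\sum_{j=l}^{m-1}\rho_j^{1-p}.
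\end{align}
Let $u$ be the $p$-harmonic function in $\Omega$ with $u=0$ on $\partial K_0$ and $u=1$ on $K_J$. Then $0\le u\le1$, and any $\psi_{l,m}$ may serve as the boundary datum $g$. Write $U=\Ma(|\nabla u|^p)$ and $e_j=\int_{K_j}|\nabla u|^p$.

\emph{Three lower bounds.} The mean of $u$ over $K_J$ is $1$, and its mean over $K_0$ is at most $C\int_{K_0}|\nabla u|$. By Poincar\'e's inequality in each cube, the means over $K_j$ and $K_{j+1}$ differ by at most $C\omega_j\int_{K_j}|\nabla u|$, where $\omega_j=\ell_j/|K_j|=(\rho_j/\ell_j)^{p-1}$. The $\omega_j$ increase geometrically by \eqref{eq:ratio}, and $\omega_j^{p'}|K_j|=\rho_j$. Hence
\begin{align*}
1\le C\sum_{j<J}\omega_j\int_{K_j}|\nabla u|\le C\sum_{j<J}\omega_j\int_{L_j}|\nabla u|\le Ce_0^{1/p}\Big(\sum_{j<J}\rho_j\Big)^{1/p'},
\end{align*}
that is,
\begin{align}\label{eq:e0}
e_0\ge c\Big(\sum_{j<J}\rho_j\Big)^{1-p}.
\end{align}
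Next, testing the equation with $u-\psi_{l,m}$ gives $e_0\le e_l^{1/p'}\|\nabla\psi_{l,m}\|_{L^p}$. Therefore
\begin{align}\label{eq:el}
\int|\nabla\psi_{l,m}|^p\le Ce_0\quad\Longrightarrow\quad e_l\ge ce_0.
\end{align}
Lastly, on each cube $P$ of $K_j$ we have $U\ge c\,\ell_j^{\alpha-n}\int_P|\nabla u|^p$, so $\int_{L_j}U\ge c\,\ell_j^\alpha e_j$. In the critical case $1/q=1-\alpha/p$ we have $1\le q\le\infty$ and $\alpha=p/q'$, and H\"older's inequality gives
\begin{align}\label{eq:layer}
\|U\|_{L^q(L_j)}\ge c\,\ell_j^\alpha e_j|K_j|^{-1/q'}=c\,e_j\rho_j^{(p-1)/q'}.
\end{align}

\emph{Case 1: $1/q<1-\alpha/p$.} Take $\rho_j=2^{-\min\{j,J-j\}}$ and $g=\psi_0$, and write $\ell=\ell_{J-1}$. By \eqref{eq:e0}, $e_0\ge c$. By \eqref{eq:psi} and \eqref{eq:el} for $\psi_{J-1,J}$, also $e_{J-1}\ge c$. The set $K_{J-1}$ consists of $2^{p-1}\ell^{p-n}$ cubes. Each carries energy at most $C\ell^{n-p}$, as one sees by testing with $\zeta^p(1-u)$ for a cut-off $\zeta$ supported within distance $c\ell$ of the cube. So at least $c\ell^{p-n}$ of the cubes carry energy at least $c\ell^{n-p}$. Consequently
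\begin{align}\label{eq:block}
U\ge c\,\ell^{\alpha-p}\ \text{ on a subset of $\Omega$ of measure }c\,\ell^p,\qquad\Ma(|\nabla g|^p)\le C\ \text{ on }\R^n.
\end{align}
The right side of \eqref{eq:goal} stays bounded. The left side is at least $c\,\ell^{\alpha-p+p/q}$, which tends to $\infty$ with $J$.

\emph{Case 2: $1/q=1-\alpha/p$ and $s\ne q$.} Here $q<\infty$. Take $N$ examples satisfying \eqref{eq:block}, with parameters $\ell_{(1)},\dots,\ell_{(N)}$ such that $\ell_{(i+1)}^p\le\ell_{(i)}^p/2$. In the $i$-th example replace $u(x)$ by
\begin{align*}
t_i^{1-(\alpha+n/q)/p}\,u\big((x-x_i)/t_i\big),
\end{align*}
and transform $g$ and the domain in the same way. This multiplies the values of the maximal functions by $t_i^{-n/q}$. Let $\Omega$ be the union of the $N$ domains. If the $x_i$ are far enough apart, then $\Ma(|\nabla g|^p)\le Ct_i^{-n/q}$ on the $i$-th cube, which has measure $t_i^n$. Also $U\ge c\,(t_i^n\ell_{(i)}^p)^{-1/q}$ on a subset of the $i$-th domain of measure $c\,t_i^n\ell_{(i)}^p$.

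For disjoint sets $E_1,\dots,E_N$, the $L^{q,s}$ quasi-norm of $\sum_i|E_i|^{-1/q}\chi_{E_i}$ is comparable to $N^{1/q}$ if the measures are equal. It is comparable to $N^{1/s}$ if any two of the measures differ by a factor of at least $2$. Choose $t_i=1$ if $s<q$, and $t_i^n=\ell_{(i)}^{-p}$ if $s>q$. In both cases the quotient of the two norms in \eqref{eq:goal} is at least $cN^{|1/s-1/q|}$, which is unbounded.

\emph{Case 3: $1/q=1-\alpha/p$, $s=q$ and $0\le\alpha<1$.} Take $N=2^i$, $J=i+2N$, $\rho_j=\max\{2^{-j},1/N\}$ and $g=\psi_0$. Then $\sum_{j<J}\rho_j\le4$, and $\int|\nabla\psi_{J-N,J}|^p\le C$ by \eqref{eq:psi}. By \eqref{eq:e0} and \eqref{eq:el}, $e_j\ge e_{J-N}\ge c$ for $i\le j\le i+N$. Summing the $q$-th powers of \eqref{eq:layer} over these $j$ gives
\begin{align*}
\|U\|_{L^q(\Omega)}\ge cN^{1/q-(p-1)/q'}=cN^{1-\alpha}\to\infty,
\end{align*}
while the right side of \eqref{eq:goal} stays bounded.

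\emph{Case 4: $1/q=1-\alpha/p$, $s=q$ and $1<\alpha\le p$.} Take $N=2^i$ with $i\ge1$, $J=N+i$, $\rho_j=\max\{1,2^{j-N}\}$ and $g=\psi_{0,N}$. Then $\sum_{j<J}\rho_j\le2N$ and $\rho_{J-1}=N/2$. By \eqref{eq:e0}, and by \eqref{eq:el} for $\psi_{J-1,J}$, we get $e_{J-1}\ge cN^{1-p}$. So \eqref{eq:layer} gives
\begin{align*}
\|U\|_{L^q(\Omega)}\ge cN^{1-p}N^{(p-1)/q'}.
\end{align*}

It remains to estimate $h:=|\nabla g|^p\le CN^{-p}\sum_{j<N}h_j$, where $h_j=\ell_j^{-p}\chi_{K_j}$. For $l\le j<N$, the integral of $h_j$ over a cube of $K_l$ is $2^{-nl}=\ell_l^{n-p}$. For $l\ge1$, a ball with radius in $[\ell_l,\ell_{l-1}]$ meets at most $C$ such cubes. Radii below $\ell_j$ are handled by $h_j\le\ell_j^{-p}$, and radii above $1$ by $\|h_j\|_{L^1}=1$. Thus $\M_ph_j\le C$, and
\begin{align*}
\M_ph\le CN^{1-p},\qquad\|h\|_{L^1}\le CN^{1-p},\qquad\|h\|_{L^\infty}\le C^NN^{1-p}.
\end{align*}
By the weak type bound for $\M$,
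\begin{align*}
\int_\Omega\M h\le\int_0^{\|h\|_{L^\infty}}\min\{1,CN^{1-p}/\lambda\}\,d\lambda\le CN^{2-p}.
\end{align*}
Since $\alpha=p/q'$, we have $\Ma h\le(\M h)^{1/q}(\M_ph)^{1/q'}$, and hence $\|\Ma h\|_{L^q(\Omega)}\le CN^{1-p}N^{1/q}$. The quotient of the two norms in \eqref{eq:goal} is therefore at least $cN^{(p-1)/q'-1/q}=cN^{\alpha-1}\to\infty$.

The four cases cover all exponents for which \eqref{eq:range} fails.
\end{proof}

\begin{remark}
If \eqref{eq:range} fails, $p<n$ and $(\alpha,q)\ne(0,1)$, then there is a single bounded open set on which \eqref{eq:goal} holds with no constant. Indeed, $\alpha+n/q<n$ for these exponents. Fix disjoint balls $B_i$ in the unit ball. Near the centre of $B_i$ place an example with quotient at least $i$, rescaled by $u\mapsto tu(\cdot/t)$. Its two norms scale like $t^{\alpha+n/q}$, whereas $\Ma(|\nabla g|^p)=O(t^n)$ outside $B_i$. Let $\Omega$ be the union of these sets, with $t=t_i$ small. The $i$-th solution and its datum, extended by zero to the other components, then have quotient at least $ci$.
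\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:thick}]
If $\alpha<b$, condition \eqref{eq:thickrange} says that $q<Q:=\gamma b/(b-\alpha)$. If $\alpha\ge b$, take any finite $Q>q$. In either case Lemma~\ref{lem:B}(ii) gives \eqref{eq:iterated}, and \eqref{eq:goal} follows from \eqref{eq:transfer} and \eqref{eq:reduce}.
\end{proof}

\end{document}
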